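\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Y}{\mathbf Y}

\title{Adaptive Minimax Model Identification,\\ with Applications to Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Model selection consistency is usually proved under one structural condition at a time, such as strong heredity for interactions. Ye and Yang (2018) asked whether one selector can adapt to an unknown condition, and expected that much stronger assumptions would be needed. We answer this question for every statistical model with i.i.d.\ observations, and for Gaussian regression with any fixed design. (i) Finitely many conditions can be handled together if and only if each can be handled alone and any two fixed models from different conditions can be told apart. In that case one selector, using $1+o(1)$ times as many observations, matches at every parameter the error probability of the selector built for the true condition, up to $o(1)$. (ii) Similarly, when pairs of models can be told apart, finding the true model is asymptotically no harder than placing it in a short list. (iii) If pairs can be tested with error $\pi$, an extra share $1/V$ of the data pays for adaptation to $o(\pi^{-1/V})$ conditions, and the exponent is optimal. For regression with interactions under the sparse Riesz condition, adaptation to heredity needs no additional assumption. We also determine the signal strength needed under strong, weak and no heredity, with exact constants for orthogonal designs.
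\end{abstract}

\noindent\textbf{MSC:} Primary 62C20; secondary 62J05, 62F03.\\
\textbf{Keywords:} model identification, adaptation, selection consistency, oracle inequality, heredity condition, interaction selection, Finner's inequality.

\section{Introduction}

In many high-dimensional studies the aim is to learn which terms belong in the model. Guarantees for this task rest on structural conditions. For regression with interactions, the usual ones are the heredity conditions \citep{hamada,chipman}. Strong heredity allows an interaction only when both of its main effects are present, and weak heredity asks for at least one. Many selectors have been built around one such condition \citep{choi,bien,hao}, and others are designed to work without heredity \citep{fan}. Each comes with its own requirements on the design and the signal. An analyst rarely knows which set of requirements is met.

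For estimation this difficulty is well understood. Estimators can be combined so that the result is nearly as accurate as the best of them \citep{yang01,tsybakov,baraud}. \citet{ye} found the minimax rates of estimation under strong, weak and no heredity, and gave one estimator that attains all three. They left two questions about identification. The first is whether selection consistency can be achieved adaptively under different types of conditions. They described this as an important open problem, and expected it to require much stronger assumptions than consistency under a single condition. The second is how weak heredity and no heredity differ when the goal is to identify the model.

The obstacle in the first question is selection bias. Suppose that we run one selector for each condition. The right selector returns the true model. A wrong selector returns a model chosen to fit these very data, so a test that is valid for two fixed models may fail to reject it. A held-out sample removes the bias \citep{yang07,wasserman}. The required sample size is then the \emph{sum} of the sizes needed for selecting and for testing, whereas the evident lower bound is their \emph{maximum}.

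In this paper we show that the maximum is always the right answer. Our main result is an oracle inequality, with leading constant one, for the probability of selecting a wrong model. The selectors are arbitrary, and there is no assumption on the statistical model, on its dimension, or on the number of candidate models. The only requirement is that fixed pairs of models can be tested, and this is also necessary. The same argument reduces exact identification to identification up to a short list. We then find the optimal trade-off between the number of conditions and the extra sample size. Finally we apply the theory to interactions and answer both questions of \citet{ye}.

Several earlier ideas enter the proofs. Choosing among candidates by pairwise tests goes back to Le Cam and \citet{birge83}; see \citet{gjn} for convex hypotheses. Stability selection \citep{mb,shah} uses agreement between two disjoint halves of the data to control false selections. We use subsamples that overlap almost completely, and replace independence by the inequality of \citet{finner}. Lemma~\ref{lem:few} is a version of the stability of bagging \citep{soloff}, which \citet{adrian} applied to model selection. The use of H\"older's inequality to carry an error bound over to a data-dependent choice is as in \citet{esposito}. Our reduction from lists has a counterpart for linear codes in \citet{pernice}. Closest in aim are \citet{butucea}, who adapt to sparsity in the Gaussian sequence model, and \citet{zly}, who give sufficient conditions for the consistency of a descriptive-complexity criterion over structured model collections. We know of no earlier necessary and sufficient condition for adaptive identification in general models.

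Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:main} contains the general results. Section~\ref{sec:linear} makes them explicit for linear regression with an arbitrary design, and Section~\ref{sec:heredity} treats heredity conditions. Section~\ref{sec:insights} compares identification with estimation. All proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model Setup}
A parameter $\theta\in\Theta$ determines a model $S(\theta)$ in a countable set. We consider two sampling schemes, and in both we call $t$ the sample size.
\begin{itemize}
\item[(I)] The data are $t$ i.i.d.\ observations from an arbitrary distribution $P_\theta$. This covers regression with a random design and unknown error distribution, generalized linear models and graphical models.
\item[(G)] The data are $\Y\sim N(\mu_\theta,\sigma^2I_n/t)$, with $\sigma$ known and $t>0$. Regression with a fixed design is the case $t=1$, and increasing $t$ amounts to lowering the noise variance.
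\end{itemize}
In both schemes a sample of size $Nk$ can be cut into $N$ independent \emph{blocks} of size $k$, and any $j$ blocks form a sample of size $jk$. In (G) we use the standard randomization \citep[e.g.,][]{neufeld}
\[
D_v=\Y+\sigma k^{-1/2}(\xi_v-\bar\xi),\qquad v=1,\dots,N,
\]
where the $\xi_v$ are independent $N(0,I_n)$ vectors with average $\bar\xi$. The $D_v$ are independent $N(\mu_\theta,\sigma^2I_n/k)$, and blocks are merged by averaging.

\paragraph{Minimax Risk}
A \emph{selector} is a possibly randomized map from the data to the set of models. The minimax risk of identification is
\[
\R_t(\Theta)=\inf_f\sup_{\theta\in\Theta}P_\theta\{f\ne S(\theta)\},
\]
where $f$ ranges over selectors that use a sample of size $t$. Limits are taken along sequences of problems in which everything may vary, with $t\to\infty$ in scheme (I). We write $\Theta(S)=\{\theta\in\Theta:S(\theta)=S\}$.

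\paragraph{Linear Models}
In Sections~\ref{sec:linear}--\ref{sec:insights} we use scheme (G) with $\mu_\beta=\Z\beta$ for a fixed matrix $\Z$ with $n$ rows. Unless stated otherwise, $S(\beta)$ is the support of $\beta$. For a set $T$ of columns, $P_T$ is the orthogonal projection onto their span. The standard normal distribution function is $\Phi$.

\paragraph{Heredity Conditions}
In the interaction model, $\Z$ consists of $p\ge3$ covariates and their $\binom p2$ pairwise products. The coefficients are $\beta_j$ for main effects and $\beta_{i,j}$ for interactions. Under strong heredity, $\beta_{i,j}\ne0$ implies that $\beta_i$ and $\beta_j$ are both nonzero. Under weak heredity it implies that at least one is nonzero. Under no heredity there is no restriction.

For $h\in\{\mathrm{strong},\mathrm{weak},\mathrm{no}\}$, $2\le r_1\le p$ and $r_2\ge1$, let $\Theta_h(r_1,r_2,a_1,a_2)$ be the set of $\beta$ that obey condition $h$ and have
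\begin{itemize}
\item at most $r_1$ nonzero main effects, each of absolute value at least $a_1\sigma/\sqrt n$;
\item at most $r_2$ nonzero interactions, each of absolute value at least $a_2\sigma/\sqrt n$.
\end{itemize}
The number of interactions that are eligible given $r_1$ main effects is
\[
K_{\mathrm{strong}}=\binom{r_1}2,\qquad K_{\mathrm{weak}}=\binom p2-\binom{p-r_1}2,\qquad K_{\mathrm{no}}=\binom p2 .
\]
Note that $p\le K_{\mathrm{weak}}\le K_{\mathrm{no}}\le p^2$.

\section{Adaptive Identification under Arbitrary Conditions}\label{sec:main}

\subsection{Assumption}

Let $\Theta=\Theta_1\cup\dots\cup\Theta_M$, where $\Theta_m$ is the set of parameters that satisfy the $m$th condition. The sets may overlap.

\paragraph{Pairwise Testability Condition, PTC$(t,\pi)$}
For all $m\ne m'$ and all models $S\ne T$, there is a test between $\Theta_m(S)$ and $\Theta_{m'}(T)$ that uses a sample of size $t$ and has error probability at most $\pi$ at every parameter in either set.

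\medskip
The infimum of such $\pi$ is
\[
\pi_t=\sup_{m\ne m',\,S\ne T}\R_t\big(\Theta_m(S)\cup\Theta_{m'}(T)\big).
\]
The condition concerns one fixed pair of models at a time, so it involves no multiplicity over the candidate models. It cannot be avoided. A selector for $\Theta$ is also a selector for each subset of $\Theta$, and therefore
\begin{equation}\label{eq:necessary}
\R_t(\Theta)\ \ge\ \max\Big\{\pi_t,\ \max_m\R_t(\Theta_m)\Big\}.
\end{equation}

\subsection{Oracle Inequality}

For an integer $V\ge2$, put
\[
N=8V^3,\qquad t_+=\frac{V}{V-1}\,t,\qquad \rho_V(M,\pi)=\frac1V+V2^NM\pi^{1/N}.
\]
In scheme (I) we assume that $t_+$ is a multiple of $N$.

\begin{thm}\label{thm:main}
Assume PTC$(t,\pi)$, and let $f_1,\dots,f_M$ be any selectors for sample size $t$. There is a selector $\hat f$ for sample size $t_+$ such that, for every $m$ and every $\theta\in\Theta_m$,
\[
P_\theta\{\hat f\ne S(\theta)\}\ \le\ P_\theta\{f_m\ne S(\theta)\}+\rho_V(M,\pi).
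\]
\end{thm}

\begin{cor}\label{cor:main}
If $\pi_t\to0$ and $\log M=o(\log(1/\pi_t))$, then for some $t'=(1+o(1))t$,
\[
\max_m\R_{t'}(\Theta_m)\ \le\ \R_{t'}(\Theta)\ \le\ \max_m\R_t(\Theta_m)+o(1).
\]
In particular, let $M$ be fixed. Consistent identification over $\Theta$ is possible at some sample size $(1+o(1))t$ if and only if, at some sample size $(1+o(1))t$, it is possible over each $\Theta_m$ and the pairwise error tends to zero.
\end{cor}

Thus adaptation preserves every sharp threshold for consistency, whether or not anyone has computed it. It also preserves the error probability when that does not tend to zero.

The selector $\hat f$ is built in three steps. Call a pair $\lambda=(m,S)$ a \emph{label}, and say that it names the model $S$.
\begin{enumerate}
\item Cut the data into $N$ blocks. For each set $A$ of $8V^2$ blocks, run the selectors on the blocks outside $A$, which form a sample of size $t$. Let $\Lambda_A=\{(m,f_m):m\le M\}$ be the resulting list. Let $g(\lambda)$ be the fraction of all sets $A$ for which $\lambda\in\Lambda_A$, and let $g_v(\lambda)$ be the same fraction among the sets that contain block $v$. Define
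\[
J(\lambda)=\{v:g_v(\lambda)<g(\lambda)/2\}.
\]
These are the blocks on which $\lambda$ depends heavily.
\item Draw one set $A_0$ uniformly at random. Keep the labels $\lambda\in\Lambda_{A_0}$ with $g(\lambda)\ge1/V$. By Lemma~\ref{lem:few}, each kept label has $|J(\lambda)|\le4V^2$.
\item For any two kept labels $\lambda,\lambda'$ that name different models, take a set $A\supset J(\lambda)\cup J(\lambda')$ of $8V^2$ blocks, and run their test on the blocks outside $A$. Return the model named by a kept label that loses no test, or any model if there is no such label.
\end{enumerate}
The tests in Step 3 reuse almost all of the data that produced the candidates. The proof shows that this is harmless: a label that survives the deletion of each block in turn behaves almost as if it had been fixed in advance.

\begin{rem}
Testing can be as expensive as selecting. In noiseless linear regression with independent Gaussian covariates and $s$ unrestricted coefficients, $s+1$ observations identify the model. Two models that share $s-1$ terms cannot be told apart from fewer than $s$ observations. Running the tests on a separate sample would double the sample size here.
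\end{rem}

\begin{rem}
The number of calls to the selectors and tests depends only on $V$ and $M$, and $V$ may grow as slowly as we like. Polynomial-time ingredients therefore give a polynomial-time $\hat f$. The constants are far too large for practical use; Section~\ref{sec:price} gives a simpler rule with small constants.
\end{rem}

\subsection{From Lists to Models}

The same construction applies to any procedure that returns a short list of models, such as a solution path or a confidence set of models.

\begin{thm}\label{thm:list}
Suppose that for all $S\ne T$ there is a test between $\Theta(S)$ and $\Theta(T)$ with sample size $t$ and error probabilities at most $\pi$. Let $\Lambda$ be a procedure that returns at most $L$ models from a sample of size $t$. There is a selector $\hat f$ for sample size $t_+$ such that, for every $\theta\in\Theta$,
\[
P_\theta\{\hat f\ne S(\theta)\}\ \le\ P_\theta\{S(\theta)\notin\Lambda\}+\rho_V(L,\pi).
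\]
\end{thm}

A consistent selector provides both a list of length one and the pairwise tests. So, to first order, the sample size needed for consistent identification is the larger of the sizes needed for a bounded list and for fixed pairs.

\subsection{The Optimal Price of Adaptation}\label{sec:price}

When the number of conditions is a power of $1/\pi$, adaptation has a price. Consider the following \emph{$V$-fold agreement rule}. Cut the data into $V$ blocks of size $k$ and run each selector $V$ times, leaving out one block each time. Keep the label $(m,S)$ if all $V$ runs of $f_m$ return $S$. Compare the kept labels as in Step 3, with every test run on the whole sample.

\begin{thm}\label{thm:price}
Let $V\ge2$.
\begin{enumerate}
\item[(i)] Under PTC$(Vk,\pi)$, the $V$-fold agreement rule $\tilde f$ satisfies, for every $m$ and $\theta\in\Theta_m$,
\[
P_\theta\{\tilde f\ne S(\theta)\}\ \le\ V\,P_\theta\{f_m\ne S(\theta)\}+M\pi^{1/V},
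\]
where $f_m$ has sample size $(V-1)k$.
\item[(ii)] There is a sequence of problems in scheme (I), with $k\to\infty$, that satisfy PTC$(Vk,\pi)$ with $\pi=2^{-Vk}$ and have
\[
M=\pi^{-(1+o(1))/V},\qquad \max_m\R_{(V-1)k}(\Theta_m)\to0,\qquad \R_{Vk}(\Theta)\ge\tfrac12 .
\]
\end{enumerate}
\end{thm}

Hence the exponent $1/V$ cannot be increased by any method. Also, $o(\cdot)$ cannot be replaced by $O(\cdot)$ in the condition on $M$ in Corollary~\ref{cor:main}. The problems in (ii) ask for a single interaction, of unknown order, among two-level factors.

\section{Linear Regression with an Arbitrary Design}\label{sec:linear}

For sign consistency the pairwise condition is a statement about distances. Let $S(\beta)$ be the vector of signs of $\beta$, and suppose that every $\Theta_m(S)$ is convex. This holds for classes defined by allowed supports and lower bounds on the nonzero $|\beta_j|$. Put
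\[
d=\inf\big\{\|\Z(\beta-\beta')\|_2/\sigma:\ \beta\in\Theta_m,\ \beta'\in\Theta_{m'},\ m\ne m',\ S(\beta)\ne S(\beta')\big\}.
\]

\begin{thm}\label{thm:sign}
Let $M$ be fixed and let $\Z$ be arbitrary. Then $\R_t(\Theta)\to0$ for some $t\to1$ if and only if $d\to\infty$ and $\max_m\R_t(\Theta_m)\to0$ for some $t\to1$.
\end{thm}

We return to supports. Selectors can be combined even when we do not know the conditions under which they work. Let $\F$ be any family of models and let $x\ge1$. Call $\beta$ \emph{$x$-separated} if its support $S$ lies in $\F$ and
\begin{equation}\label{eq:sep}
\|(I-P_T)\Z\beta\|_2^2\ \ge\ \sigma^2\Big(8\sqrt{x|S\setminus T|}+12x\Big)
\end{equation}
for every $T\in\F$ with $T\ne S$ and $|T|\le|S|$.

\begin{thm}\label{thm:blackbox}
Let $f_1,\dots,f_M$ be any selectors with values in $\F$, for $t=1$. There is a selector $\hat f$ for $t=V/(V-1)$ such that, for every $x$-separated $\beta$,
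\[
P_\beta\{\hat f\ne S(\beta)\}\ \le\ P_\beta\{f_m\ne S(\beta)\text{ for all }m\}+\rho_V(M,e^{-x}).
\]
It is computed from the selectors, $\Z$, $\Y$, $\sigma$, $x$ and $V$ alone.
\end{thm}

The number of columns of $\Z$ does not appear in \eqref{eq:sep}, and $x$ may tend to infinity arbitrarily slowly. The tests used are the $\chi^2$ tests of a model against a larger one, as in \citet{ferrari}.

\begin{rem}
Fix a countable collection of selectors, and apply Theorem~\ref{thm:blackbox} to the first $M$ of them, with $x\to\infty$ and $\log M=o(x)$, $M\to\infty$. This gives one selector that, along every sequence of $x$-separated coefficients, is asymptotically at least as accurate as each member of the collection. The cost is a factor $1+o(1)$ in the noise variance.
\end{rem}

\begin{rem}
The $\chi^2$ tests remain consistent on a slowly vanishing share of the data. For the linear models of Sections~\ref{sec:linear} and~\ref{sec:heredity}, ordinary splitting can therefore also give the asymptotic conclusions. Theorems~\ref{thm:main} and~\ref{thm:list} require no such slack.
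\end{rem}

\section{Adaptation to Heredity Conditions and Sparsity Indices}\label{sec:heredity}

\subsection{Assumption}

We use the condition of \citet{zh} in the form adopted by \citet{ye}.

\paragraph{Sparse Riesz Condition (SRC)}
There are constants $b_1,b_2>0$ such that
\[
b_1\|\beta\|_2\le n^{-1/2}\|\Z\beta\|_2\le b_2\|\beta\|_2
\]
for every $\beta$ with at most $2R_1$ nonzero main effects and at most $2R_2$ nonzero interactions.

\medskip
In this section $2\le R_1\le p$, and all classes have $r_1\le R_1$ and $r_2\le R_2$.

\subsection{Adaptation to Heredity}

\begin{thm}\label{thm:free}
Assume SRC. For each heredity condition $h$, let $\Theta_h$ be a class $\Theta_h(r_1,r_2,a_1,a_2)$ with its own values of the four parameters. Let $a$ be the smallest of the six signal levels, and let $\Theta$ be the union of the three classes. If $b_1^2a^2\ge20$, then
\[
\R_{V/(V-1)}(\Theta)\ \le\ \max_h\R_1(\Theta_h)+\rho_V\big(3,e^{-b_1^2a^2/20}\big).
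\]
Moreover, if $\R_1(\Theta_h)\to0$ for each $h$, then $a\to\infty$, and $\R_t(\Theta)\to0$ for some $t\to1$.
\end{thm}

So under SRC, whatever suffices for each heredity condition separately also suffices for adaptive consistency, up to a factor $1+o(1)$ in signal strength. This answers the first question of \citet{ye}.

\subsection{Minimax Signal Strength}

The next theorem finds the order of the required signal, and attains it without knowledge of the heredity condition, the sparsity indices or the signal levels.

\begin{thm}\label{thm:rate}
Assume SRC and write $\Theta_h=\Theta_h(r_1,r_2,a_1,a_2)$.
\begin{enumerate}
\item[(i)] If $b_2^2a_1^2\le\log p$, then $\R_1(\Theta_h)\ge\frac12-\frac{\log2}{\log p}$. If $K_h\ge2$ and $b_2^2a_2^2\le\log K_h$, then $\R_1(\Theta_h)\ge\frac12-\frac{\log2}{\log K_h}$.
\item[(ii)] For each $x\ge1$ there is a selector for $t=1$, depending only on $\Z,\sigma,R_1,R_2$ and $x$, whose error probability is at most $8e^{-x}$ on every class $\Theta_h$ with
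\[
b_1^2a_1^2\ge128(\log p+x),\qquad b_1^2a_2^2\ge128(\log K_h+x).
\]
\end{enumerate}
\end{thm}

For orthogonal designs we can give the constants. Put
\[
a_1^*=\sqrt{2\log p}+\sqrt{2\log r_1},\qquad a_2^*=\sqrt{2\log K_h}+\sqrt{2\log r_2}.
\]
These have the form found by \citet{butucea} for unstructured sparsity.

\begin{thm}\label{thm:sharp}
Let $\Z^T\Z=nI$, $r_1\to\infty$ and $r_2\le K_h$, and fix $\epsilon>0$. If $a_i\ge(1+\epsilon)a_i^*$ for both $i=1,2$, then $\R_1(\Theta_h)\to0$. If $a_i\le(1-\epsilon)a_i^*$ for $i=1$ or $i=2$, then $\R_1(\Theta_h)\to1$.
\end{thm}

By Theorem~\ref{thm:free}, a single selector attains the three sharp thresholds simultaneously.

\section{Comparisons and Insights}\label{sec:insights}

\begin{enumerate}
\item \emph{Weak heredity and no heredity need signals of the same order, but with different constants.} The orders agree by Theorem~\ref{thm:rate}. For the constants, take an orthogonal design with $r_1=p^\alpha$ and $r_2=p^\gamma$, where $0<\alpha<1$ and $0\le\gamma<2\alpha$. The thresholds for $a_2^2/(2\log p)$ under strong, weak and no heredity are
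\[
(\sqrt{2\alpha}+\sqrt\gamma)^2\ <\ (\sqrt{1+\alpha}+\sqrt\gamma)^2\ <\ (\sqrt2+\sqrt\gamma)^2 .
\]
In very sparse models, weak heredity nearly halves the information needed per interaction. This answers the second question of \citet{ye}. Their three estimation rates coincide throughout this range.

\item \emph{Strong heredity can matter much more for identification than for estimation.} If $r_2=1$ and $\log r_1=o(\log p)$, the estimation rates are again the same. Yet strong heredity lowers the required $a_2^2$ by the unbounded factor $\log p/\log r_1$.

\item \emph{An adaptive estimator need not be an adaptive selector.} In the ABC criterion of \citet[Section 7]{ye}, the complexity of the model $\{x_1,x_1x_2\}$ exceeds that of $\{x_1,x_2,x_1x_2\}$ by at least $\log((p-1)\wedge n)-O(1)$, because only the second obeys strong heredity. The second model also fits at least as well. For large $n$ and $p$ the criterion therefore never selects the first, however strong the signal.

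\item \emph{Adaptation can be impossible, and the pairwise condition says when.} Take an orthogonal design. Let $\Theta_2$ consist of models with one interaction of size at least $3\sigma\sqrt{\log p/n}$ and no other term. Let $\Theta_1$ be the same, except that the two parent main effects are nonzero and may be arbitrarily small. In each class the largest estimated interaction identifies the model as $p\to\infty$. But $\pi_t=1/2$ for every $t$, so no selector is consistent on the union.
\end{enumerate}

\appendix

\section{Two Lemmas on Subsamples}

We use the following case of the inequality of \citet{finner}, which is the Loomis--Whitney inequality for product measures. Let $D_1,\dots,D_K$ be independent, with $K\ge2$. If each event $E_v$ is determined by $(D_u)_{u\ne v}$, then
\begin{equation}\label{eq:finner}
P(E_1\cap\dots\cap E_K)^{K-1}\le\prod_{v=1}^KP(E_v).
\end{equation}

\begin{lem}\label{lem:agree}
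For each $v\le K$, let $\mathcal L_v$ be a set of at most $L$ labels from a countable set, determined by $(D_u)_{u\ne v}$. For each label $\lambda$, let $B_\lambda$ be an event with $P(B_\lambda)\le\pi$. These events may depend on all the blocks and on further randomness. Then
\[
P\Big(B_\lambda\text{ occurs for some }\lambda\in\bigcap_v\mathcal L_v\Big)\le L\pi^{1/K}.
\]
\end{lem}

\begin{proof}
Let $q_v(\lambda)=P(\lambda\in\mathcal L_v)$ and $C_\lambda=\{\lambda\in\bigcap_v\mathcal L_v\}$. The probability of an intersection is at most any weighted geometric mean of the two probabilities. With \eqref{eq:finner} and the arithmetic--geometric mean inequality, this gives
\[
P(C_\lambda\cap B_\lambda)\le P(C_\lambda)^{(K-1)/K}\pi^{1/K}\le\pi^{1/K}\prod_vq_v(\lambda)^{1/K}\le\frac{\pi^{1/K}}K\sum_vq_v(\lambda).
\]
Sum over $\lambda$, using $\sum_\lambda q_v(\lambda)=E|\mathcal L_v|\le L$.
\end{proof}

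\begin{lem}\label{lem:few}
Let $A$ be uniformly distributed over the subsets of $\{1,\dots,N\}$ of size $N/V$. Let $F$ be an event determined by $A$, with $P(F)=g>0$, and put $g_v=P(F\mid v\in A)$. Then $J=\{v:g_v<g/2\}$ has at most $4V/g$ elements.
\end{lem}

\begin{proof}
The variable $W=|A\cap J|$ is hypergeometric, with mean $\nu=|J|/V$ and variance at most $\nu$. Also $E(W\mathbf 1_F)=\sum_{v\in J}g_v/V\le\nu g/2$. By the Cauchy--Schwarz inequality,
\[
\nu g/2\le E\{(\nu-W)\mathbf 1_F\}\le\sqrt{\nu g}.
\]
Hence $\nu\le4/g$.
\end{proof}

\section{Proofs for Section \ref{sec:main}}

\subsection*{Proof of Theorems \ref{thm:main} and \ref{thm:list}}

We treat the two theorems together.
\begin{itemize}
\item For Theorem~\ref{thm:main}, labels and lists are as in Step 1, and $L=M$. Two labels are \emph{rivals} if they differ in both coordinates. If $\theta\in\Theta_m$, the true label is $\lambda^*=(m,S(\theta))$.
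\item For Theorem~\ref{thm:list}, a label is a model, and $\Lambda_A$ is the output of $\Lambda$ on the blocks outside $A$. Any two distinct labels are rivals, and $\lambda^*=S(\theta)$.
\end{itemize}
In both cases $|\Lambda_A|\le L$, and two labels in the same list that name different models are rivals. For each rival $\lambda$ of $\lambda^*$, the test between them prefers $\lambda$ with probability at most $\pi$ under $\theta$. We run Steps 1--3, with independent randomization for each run of a list procedure or test. Put $e=8V^2=N/V$. Lemma~\ref{lem:few}, applied with the lists held fixed, gives $|J(\lambda)|\le4V^2$ for every kept label. So the set $A$ in Step 3 exists, and we take the first one in a fixed order.

Suppose that $\lambda^*$ is kept and beats all its kept rivals. Then it loses no test, and every kept label that names another model loses to it. The output is then $S(\theta)$. It remains to bound the two ways in which this can fail.

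\emph{The true label is not kept.} Let $\delta=P_\theta(\lambda^*\notin\Lambda_{A_0})$. For each fixed $A$ the blocks outside $A$ form a sample of size $t$, so $\delta$ is the first term on the right side of the theorem. Given all the lists, $\lambda^*\in\Lambda_{A_0}$ has probability $g(\lambda^*)$. Therefore
\begin{equation}\label{eq:kept}
P_\theta(\lambda^*\text{ is not kept})=\delta+E_\theta\big[g(\lambda^*)\mathbf 1\{g(\lambda^*)<1/V\}\big]\le\delta+1/V.
\end{equation}

\emph{The true label loses to a kept rival.} For each block $v$, define
\[
\mathcal L_v=\{\lambda:g_v(\lambda)\ge1/(2V)\}.
\]
Since $\sum_\lambda g_v(\lambda)\le L$, we have $|\mathcal L_v|\le2VL$. The function $g_v$ involves only lists $\Lambda_{A'}$ with $v\in A'$, so $\mathcal L_v$ does not depend on block $v$.

For a fixed set $A$ of $e$ blocks, let $B_{\lambda,A}$ be the event that $\lambda$ is a rival of $\lambda^*$ and that their test, run on the blocks outside $A$, prefers $\lambda$. Put
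\[
G_A=\Big\{B_{\lambda,A}\text{ occurs for some }\lambda\in\bigcap_{v\notin A}\mathcal L_v\Big\}.
\]
Suppose that a kept rival $\lambda$ beats $\lambda^*$, and let $A$ be the set used for that test. Since $A\supset J(\lambda)$, every $v\notin A$ has $g_v(\lambda)\ge g(\lambda)/2\ge1/(2V)$. Thus $G_A$ occurs.

Now fix $A$. Condition on the blocks in $A$ and on the randomization of all the lists. The other $N-e$ blocks are still independent, with their original distribution. Each $B_{\lambda,A}$ depends only on these blocks and on the randomization of its test, so its conditional probability is at most $\pi$. For $v\notin A$, the set $\mathcal L_v$ is determined by these blocks with $v$ omitted. Lemma~\ref{lem:agree} gives
\[
P_\theta(G_A)\le2VL\,\pi^{1/(N-e)}\le2VL\,\pi^{1/N}.
\]
There are $\binom Ne\le2^{N-1}$ sets $A$. A union bound over them, together with \eqref{eq:kept}, bounds the error probability by $\delta+1/V+V2^NL\pi^{1/N}$. \qed

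\subsection*{Proof of Corollary \ref{cor:main}}

Let $V\to\infty$ so slowly that $N^2+N\log M=o(\log(1/\pi_t))$ and, in scheme (I), $N=o(t)$. Then $\rho_V(M,\pi_t)\to0$. In scheme (I), increase $t$ to the next multiple of $N-N/V$; this does not increase any risk. Apply Theorem~\ref{thm:main} to nearly minimax selectors and tests, and take $t'=t_+$. The lower bound and the converse follow from \eqref{eq:necessary}. \qed

\subsection*{Proof of Theorem \ref{thm:price}}

(i) Let $\mathcal L_v$ be the list of $M$ labels obtained without block $v$. The kept labels are those in $\bigcap_v\mathcal L_v$. The true label is missing from this set with probability at most $VP_\theta\{f_m\ne S(\theta)\}$. Condition on the randomization of the selectors, and apply Lemma~\ref{lem:agree} with $K=V$, where $B_\lambda$ is the event that $\lambda$ is a rival of $\lambda^*$ and wins their test. It shows that $\lambda^*$ loses to a kept rival with probability at most $M\pi^{1/V}$. Outside these two events the output is correct, as in the preceding proof.

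(ii) Let $t=Vk$ and $u=\lceil\sqrt k\,\rceil$. An observation is a pair $(X,Y)$, where $X$ is uniform on $\{-1,1\}^{t+1}$ and $Y=\prod_{j\in S}X_j$ for an unknown $S\subset\{1,\dots,t+1\}$. A fixed $T\ne S$ fits $l$ observations with probability $2^{-l}$. Hence any two models can be tested from $t$ observations with error at most $\pi=2^{-t}$.

Divide the models into classes according to $S\cap\{1,\dots,k+u+1\}$. There are $M=2^{k+u+1}=\pi^{-(1+o(1))/V}$ classes, each with $2^{t-k-u}$ models. Within a class, choose any model that fits $t-k$ observations. The error probability is at most $2^{t-k-u}2^{-(t-k)}=2^{-u}\to0$.

The union has $2^{t+1}$ models. Given the covariates, the $t$ responses take at most $2^t$ values. So for each value of the covariates and of its own randomization, a selector is correct for at most half of the models. Its worst error probability is at least $1/2$. \qed

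\section{Proofs for Section \ref{sec:linear}}

\subsection*{Proof of Theorem \ref{thm:sign}}

Two convex sets of means at distance $\Delta>0$ are separated by a slab of width $\Delta$. The linear test through the middle of the slab has error at most $\Phi(-\Delta\sqrt t/(2\sigma))$. Two single means at distance $\Delta$ cannot be tested with a smaller maximal error. Thus $\pi_t=\Phi(-d\sqrt t/2)$, a known fact \citep[see][]{gjn}. The theorem follows from Corollary~\ref{cor:main} and \eqref{eq:necessary}. \qed

\subsection*{Proof of Theorem \ref{thm:blackbox}}

Put $q(k,x)=k+2\sqrt{kx}+2x$.

\begin{lem}\label{lem:chi}
Let $Q$ be $\chi^2$ with $k$ degrees of freedom and noncentrality $\eta$, so that $EQ=k+\eta$. If $\eta=0$, then $P\{Q>q(k,x)\}\le e^{-x}$. If $\eta\ge8\sqrt{kx}+12x$, then $P\{Q\le q(k,x)\}\le e^{-x}$.
\end{lem}

\begin{proof}
The first claim, and the bound $P\{Q\le k+\eta-2\sqrt{(k+2\eta)x}\}\le e^{-x}$, are in \citet[Lemma 8.1]{birge01}. The second claim follows because $2\sqrt{(k+2\eta)x}\le2\sqrt{kx}+\eta/2+4x$.
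\end{proof}

Let $\Theta$ be the set of $x$-separated vectors. Given two distinct models in $\F$, name them $S$ and $T$ so that $|T|\le|S|$. Let
\[
Q=\|(P_{S\cup T}-P_T)\Y\|_2^2/\sigma^2,\qquad k=\operatorname{rank}(P_{S\cup T}-P_T)\le|S\setminus T|,
\]
and prefer $S$ exactly when $Q>q(k,x)$. On $\Theta(T)$ the noncentrality is zero. On $\Theta(S)$ it is $\|(I-P_T)\Z\beta\|_2^2/\sigma^2$. By \eqref{eq:sep} and Lemma~\ref{lem:chi}, both errors are at most $e^{-x}$. Apply Theorem~\ref{thm:list} to the list $\{f_1,\dots,f_M\}$. \qed

\section{Proofs for Section \ref{sec:heredity}}

Let $\F_0$ be the family of all models with at most $R_1$ main effects and at most $R_2$ interactions. Suppose that $\beta$ has support $S$ and that $S,T\in\F_0$. Then $(I-P_T)\Z\beta=\Z(\beta-\gamma)$ for some $\gamma$ supported on $T$, and SRC gives
\begin{equation}\label{eq:src}
\|(I-P_T)\Z\beta\|_2^2\ \ge\ nb_1^2\sum_{j\in S\setminus T}\beta_j^2 ,
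\end{equation}
where $j$ runs over terms of both types. We also use that $8\sqrt{kx}+12x\le20kx$ for $k,x\ge1$.

\subsection*{Proof of Theorem \ref{thm:free}}

If $T\ne S$ and $|T|\le|S|$, then $S\setminus T$ is not empty. By \eqref{eq:src}, every $\beta\in\Theta$ is therefore $x$-separated, with $\F=\F_0$ and $x=b_1^2a^2/20$. Apply Theorem~\ref{thm:blackbox} to nearly minimax selectors for the three classes, which may be taken to have values in $\F_0$. This proves the inequality.

Each class contains two vectors that differ only by the presence of one main effect of size $a_1\sigma/\sqrt n$. It also contains two that differ only by one interaction of size $a_2\sigma/\sqrt n$. Hence $\max_h\R_1(\Theta_h)\ge\Phi(-b_2a/2)$, and consistency forces $a\to\infty$. Now let $V\to\infty$ slowly. \qed

\subsection*{Proof of Theorem \ref{thm:rate}}

(i) Consider the $p$ vectors with a single main effect of size $a_1\sigma/\sqrt n$. Each has Kullback--Leibler divergence at most $b_2^2a_1^2/2$ from $\beta=0$, and Fano's inequality gives the first bound. For the second, fix $r_1$ main effects and add one of the $K_h$ eligible interactions, with size $a_2\sigma/\sqrt n$. The same argument applies.

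\medskip
(ii) We first treat one family of models. For a set $T$ of terms, let $T_1$ and $T_2$ be its main effects and its interactions.

\begin{lem}\label{lem:pls}
Let $\Y=\Z\beta+\varepsilon$ with $\varepsilon\sim N(0,\tau^2I_n)$, and let $\F\subset\F_0$. Suppose that, for each set of main effects, all models of $\F$ with exactly those main effects take their interactions from one set of at most $K$ pairs, where $K\ge1$. For $x\ge1$ put
\[
L_1=\log p+x,\qquad L_2=\log(2K)+x,\qquad w(T)=L_1|T_1|+L_2|T_2|.
\]
Let $f$ minimize $\|(I-P_T)\Y\|_2^2/\tau^2+8w(T)$ over $T\in\F$. If $S=S(\beta)\in\F$ and $nb_1^2\beta_j^2\ge32\tau^2L_i$ for all $j\in S_i$, $i=1,2$, then $P(f\ne S)\le6e^{-x}$.
\end{lem}

\begin{proof}
We may take $\tau=1$. Fix $T\in\F$ with $T\ne S$, and put $U=S\cup T$, $u=w(T\setminus S)$ and $v=w(S\setminus T)$. The criterion at $T$ minus the criterion at $S$ is
\begin{equation}\label{eq:diff}
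\|(P_U-P_T)\Y\|_2^2-\|(P_U-P_S)\varepsilon\|_2^2+8(u-v).
\end{equation}
The second term is $\chi^2$ with at most $|T\setminus S|\le u$ degrees of freedom. By Lemma~\ref{lem:chi}, it exceeds $5(u+v)$ with probability at most $e^{-(u+v)}$.

Let $\Delta=\|(P_U-P_T)\Z\beta\|_2$, so that $\Delta^2\ge32v$ by \eqref{eq:src}. Project $(P_U-P_T)\Y$ onto the direction of its mean. Except with probability $e^{-(u+v)}$, the first term of \eqref{eq:diff} is at least
\[
\big(\Delta-\sqrt{2(u+v)}\big)_+^2\ \ge\ \Delta^2/2-2(u+v).
\]
Outside these two events, \eqref{eq:diff} is at least $16v-7(u+v)+8(u-v)=u+v>0$.

The model $T$ is determined by its symmetric difference with $S$, which has weight $u+v$. Given $T_1$, the interactions in this difference lie in a set of at most $2K$ pairs. Hence
\[
\sum_{T\ne S}e^{-(u+v)}\le(1+e^{-L_1})^p(1+e^{-L_2})^{2K}-1\le\exp(2e^{-x})-1\le3e^{-x}.
\]
A union bound completes the proof.
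\end{proof}

Since only the order of the signal is at stake, we split the data. Cut $\Y$ into two blocks $\Y'$ and $\Y''$, each with noise variance $\tau^2=2\sigma^2$. From $\Y'$ we compute the following \emph{nominees} by Lemma~\ref{lem:pls}.
\begin{itemize}
\item For index $0$, use $\F_0$ with $K=\binom p2$. Set $x_0=x+\log p$.
\item For each index $k=2,\dots,R_1$, use the models in $\F_0$ that obey strong heredity and have at most $k$ main effects, with $K=\binom k2$. Discard the result unless it has exactly $k$ main effects. Set $x_k=x+2\log k$.
\end{itemize}
A nominee $T$ is \emph{refuted} by index $j$, with nominee $T'$, if
\[
\|(P_{T\cup T'}-P_T)\Y''\|_2^2/\tau^2>q\big(\operatorname{rank}(P_{T\cup T'}-P_T),\,x_j\big).
\]
Return an unrefuted nominee with the fewest terms, or any model if there is none.

Let $\beta\in\Theta_h$ have support $S$. Put $m=|S_1|$ if $h=\mathrm{strong}$ and $|S_1|\ge2$, and put $m=0$ otherwise. If $h=\mathrm{strong}$ and $m=0$, then $S$ has no interactions. If $h\ne\mathrm{strong}$, then $K_h\ge p$. If $m\ge2$, then $m\le p$, $\binom m2\le K_h$ and $m\le2K_h$. In every case the assumed signal levels imply the hypothesis of Lemma~\ref{lem:pls} for index $m$. They also imply
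\begin{equation}\label{eq:level}
nb_1^2\beta_j^2\ge20\tau^2x_m\qquad\text{for all }j\in S.
\end{equation}
Thus index $m$ nominates $S$ with probability at least $1-6e^{-x}$. Condition on a value of $\Y'$ for which it does.

By Lemma~\ref{lem:chi}, the probability that $S$ is refuted is at most
\[
\sum_je^{-x_j}\le e^{-x}\Big(\frac1p+\sum_{k\ge2}\frac1{k^2}\Big)\le e^{-x}.
\]
Next take a nominee $T\ne S$ with $|T|\le|S|$. By \eqref{eq:src}, \eqref{eq:level} and Lemma~\ref{lem:chi}, index $m$ refutes it except with probability $e^{-x_m}$. If $m=0$, there are at most $R_1\le p$ such nominees. If $m\ge2$, there are at most $|S|\le m^2$, because the nominee of index $k$ has at least $k$ terms. In both cases all of them are refuted except with probability $e^{-x}$. Outside these events the output is $S$, and the total error probability is at most $8e^{-x}$. \qed

\subsection*{Proof of Theorem \ref{thm:sharp}}

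The vector $W=\Z^T\Y/(\sigma\sqrt n)$ is sufficient and has distribution $N(\sqrt n\beta/\sigma,I)$.

For the upper bound, put $z_1=\sqrt{2\log p}$ and $z_2=\sqrt{2\log K_h}$, which tend to infinity. Select the main effects with $|W_j|>z_1$. Among the interactions that they make eligible, select those with $|W_{i,j}|>z_2$. The true main effects make at most $K_h$ pairs eligible. The error probability is therefore at most
\[
2p\,\Phi(-z_1)+r_1\Phi(z_1-a_1)+2K_h\Phi(-z_2)+r_2\Phi(z_2-a_2).
\]
The first and third terms are $O(1/z_1)$ and $O(1/z_2)$. Since $a_i-z_i\ge\sqrt{2\log r_i}+\epsilon z_i$, the other two are at most $\exp(-\epsilon^2z_i^2/2)$.

For the lower bound with $i=1$, use the $H=p$ main effects and no interactions. With $i=2$, fix $r_1$ main effects and use the $H=K_h$ eligible interactions. Let $s=\min(r_i,\lfloor H/2\rfloor)$, so that $r_i/3\le s\le r_i$. Set $s$ of these $H$ coefficients, chosen uniformly at random, equal to $a_i\sigma/\sqrt n$, and set the others to zero. The Bayes rule selects the $s$ largest of the corresponding coordinates of $W$. The largest null coordinate is $\sqrt{2\log H}+O_P(1)$, and the smallest non-null coordinate is $a_i-\sqrt{2\log r_i}+O_P(1)$. If $a_i\le(1-\epsilon)a_i^*$, the first exceeds the second with probability tending to one. So the Bayes risk tends to one. \qed

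\end{document}
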